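\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb, amsmath, enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}

\newcommand{\K}{\mathcal K}
\newcommand{\Km}{\mathcal K_\mu}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\aclq}{\operatorname{acl}^{\mathrm{eq}}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Cb}{\operatorname{Cb}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\stp}{\operatorname{stp}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}

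\begin{document}

\begin{abstract}
For every $c\geq 2$ and every prime $p>c$, we construct a connected, uncountably
categorical group of exponent $p$ and nilpotency class exactly $c$ which is
CM-trivial, and so interprets no infinite field. Baudisch had obtained groups
without a field in classes $2$ and $3$. We also produce, in each class $c$, a
CM-trivial group of finite Morley rank without the canonical base property.
\end{abstract}

\title{CM-trivial Groups of Every Nilpotency Class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

A recurring theme of geometric stability is that restrictions on forking become
algebraic restrictions on definable groups. The basic example is the theorem of
Hrushovski and Pillay \cite{HP} that a connected group in a one-based theory is
abelian.

The next level of the ample hierarchy \cite{P00} is CM-triviality, which comes from
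Hrushovski's new strongly minimal set \cite{H93}. Pillay \cite{P95} proved that a
CM-trivial theory interprets no infinite field, and that a connected CM-trivial group
of finite Morley rank is nilpotent. Zilber had reached the same conclusion for
connected solvable groups of finite Morley rank which interpret no infinite field.
Neither theorem bounds the nilpotency class, and it is natural to ask whether the
class is bounded, as it is in the one-based case.

Examples are scarce. Baudisch \cite{B96} constructed a CM-trivial uncountably
categorical group of class $2$, and later recast the construction as an instance of
his additive collapse \cite{B09}. Amantini \cite{A} gave a homological reading of the
predimension and studied the difficulties that appear in class $3$. Groups of class
$3$ interpreting no infinite field were then constructed by Baudisch \cite{B19}. To
our knowledge, no connected example of class $4$ or more was available.

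The class $2$ example has also become a source of counterexamples. Blossier and
Jimenez \cite{BJ} constructed derivations of its Lie algebra, and used them, following
Hrushovski, Palac\'in and Pillay \cite{HPP}, to obtain a CM-trivial structure without
the canonical base property (CBP). Loesch and Palac\'in \cite{LP} turned this
structure into a pure group of class $2$.

In this article, we show that there is no bound. \emph{For every $c\geq2$ and every
prime $p>c$, there is a connected, CM-trivial, uncountably categorical group of
exponent $p$ and class exactly $c$} (Theorem \ref{main}). In particular, the
conclusions of Pillay and Zilber cannot be strengthened by a bound on the class, nor
on the derived length. The failure of the CBP also occurs in every class $c$
(Theorem \ref{cbp}).

Like Baudisch, we amalgamate finite graded Lie algebras, with a predimension that
counts generators against relations. From class $3$ on, the obstacle is that a new
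relation can make old relations of higher degree redundant, which threatens
submodularity. We get around this by defining the predimension on \emph{modules} over
the enveloping algebra, where it is additive. The weights are chosen so that shifting
degrees makes a module strictly more positive. The coproduct then forces a left ideal
of minimal predimension to come from a subalgebra. This argument is modelled on the
integrability of destabilizing subsheaves of a tangent bundle \cite{Mi}, and uses
descent for relative Hopf modules \cite{T}. A related passage from modules to
subgroups appears, for free groups, in \cite{JZ}.

The collapse follows the plan of \cite{H93}. However, the codes and difference
sequences of \cite{BMZ,B09} are designed for linear changes of variables, and ours are
not linear. We count instead the nonsingular solutions of a system of equations, and
show that each such solution has a smallest algebra of definition.

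Our weights grow very fast, and we do not know whether the factors of the lower
central series can all be given the same rank. The hypothesis $p>c$ is used both for
the Lie algebra and for the passage to the group, and smaller primes are not treated.

Section 2 collects preliminaries on Lie algebras and their modules. The predimension
is constructed in Section 3, and the collapse is carried out in Section 4. Section 5
studies the limit, proves that it is CM-trivial, and produces the group. Section 6
deals with the CBP.

\section{Preliminaries}

We fix $c\geq2$ and a prime $p>c$, and let $k=\mathbb F_p$.

\subsection{Graded Lie algebras}

\begin{definition}
An \emph{algebra} is a Lie algebra $L=L_1\oplus\dots\oplus L_c$ over $k$ with
$[L_i,L_j]\subseteq L_{i+j}$, where $L_i=0$ for $i>c$. Subalgebras are graded,
morphisms and derivations preserve degrees, and generators are homogeneous. We write
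$\gen X$ for the subalgebra generated by $X$.
\end{definition}

The size of an algebra is bounded in terms of its number of generators. Until Section
5, all algebras are finite. Pushouts of algebras exist, and we denote them by $B*_AC$.

\begin{fact}[{\cite[Theorem 4.1]{B16}}]\label{amalgam}
If $A$ is a subalgebra of both $B$ and $C$, then $B$ and $C$ embed in $B*_AC$, where
they intersect in $A$.
\end{fact}

We call $B*_AC$ the free amalgam. For $A\subseteq C'\subseteq C$, we have
$B*_AC=(B*_AC')*_{C'}C$, so $B*_AC'$ embeds in $B*_AC$.

\subsection{Modules}

From now on, \emph{everything of degree greater than $c$ is discarded}. This applies
to enveloping algebras, free modules, tensor products and homology.

\begin{notation}
Let $U=U(L)$ be the enveloping algebra of $L$, and $I_L=UL$ its augmentation ideal.
For a subalgebra $A$, we put $I_{L/A}=I_L/UA$. An \emph{$L$-module} is a finite graded
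left $U$-module concentrated in degrees $1,\dots,c$. The auxiliary modules $U$ and
$U/UA$ also have a component $k$ in degree $0$. We write $V[s]$ for $V$ with its
degrees raised by $s$, and $\Ind_A^LV=U\otimes_{U(A)}V$.

We put $\Tor_j(V)=\Tor_j^U(k,V)$. Thus $\Tor_0(V)$ and $\Tor_1(V)$ count the minimal
generators and relations of $V$. Lie algebra homology is given by
$H_{j+1}(L)=\Tor_j(I_L)$ and $H_{j+1}(L,A)=\Tor_j(I_{L/A})$. Finally, if $h_V(t)$ is
the Hilbert series of $V$, we let
\[
\chi(V)=\sum_{i=1}^c\chi_i(V)t^i=\frac{h_V(t)}{h_U(t)}
=\sum_j(-1)^jh_{\Tor_j(V)}(t)\pmod{t^{c+1}}.
\]
\end{notation}

The following statements are standard, and mostly consequences of the
Poincar\'e--Birkhoff--Witt (PBW) theorem. We use them freely.

\begin{fact}
Let $A$ and $B$ be subalgebras of $L$.
\begin{enumerate}
\item Induction is exact and faithful, and changes neither $\Tor$ nor $\chi$. If
$A\subseteq B$, then $\Ind_B^LI_{B/A}=UB/UA$.
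\item We have $UA\cap L=A$, $UA+UB=U\gen{A,B}$ and $U(A)\cap U(B)=U(A\cap B)$. The
natural map $I_{B/A\cap B}\to I_{L/A}$ is injective.
\item Morphisms $I_{L/A}\to V$ correspond to derivations $L\to V$ vanishing on $A$.
\item The invariant $\chi$ is additive on exact sequences, and
$\chi(I_L)=1-\prod_i(1-t^i)^{\dim L_i}$ determines the dimensions of the $L_i$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{criterion}
Let $B,C$ be subalgebras of $L$ containing $A$. Then $L=B*_AC$ if and only if the
natural map $\Ind_B^LI_{B/A}\to I_{L/C}$ is an isomorphism.
\end{lemma}

\begin{proof}
A derivation of $B*_AC$ vanishing on $C$ is the same as a derivation of $B$ vanishing
on $A$, which gives one direction. Conversely, surjectivity yields $L=\gen{B,C}$. So
$L$ is a quotient of $B*_AC$ with the same $\chi$, hence with the same dimension.
\end{proof}

Tensor products of modules are formed with the coproduct $\Delta$ of $U$. The next
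lemma gathers what we need about it. Its first item is a case of descent for relative
Hopf modules \cite{T}.

\begin{lemma}\label{hopf}
Let $A\subseteq L$ and $Q=U/UA$. For an $A$-module $V$, let
$\kappa:\Ind V\to Q\otimes\Ind V$ be the morphism of $L$-modules sending $v\in V$ to
$1\otimes v$.
\begin{enumerate}
\item If a submodule $\Sigma\subseteq\Ind V$ satisfies
$\kappa(\Sigma)\subseteq Q\otimes\Sigma$, then $\Sigma=\Ind(\Sigma\cap V)$.
\item Let $B\subseteq L$ and $Q_B=U(B)\cdot1\subseteq Q$. Then
$U(B)V\cong\Ind_{A\cap B}^BV$, and $\kappa$ embeds the $B$-module $\Ind V/U(B)V$ in
$(Q/Q_B)\otimes\Ind V$.
\item If $V$ is an $L$-module, then $\Ind_A^LV\cong Q\otimes V$, and the kernel of the
natural map onto $V$ is $I_{L/A}\otimes V$.
\item If $\Sigma\subseteq I_L$ is a left ideal and $\Delta(\Sigma)$ vanishes in
$U/\Sigma\otimes U/\Sigma$, then $\Sigma=U(\Sigma\cap L)$.
\end{enumerate}
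\end{lemma}

\begin{proof}
Choose an ordered basis of a complement of $A$ in $L$, and let $e^\alpha$ be the
ordered monomials in it. An element of $\Ind V$ is uniquely of the form
$s=\sum e^\alpha v_\alpha$, and
\[
\kappa(e^\alpha v)=\sum_{\beta\leq\alpha}\binom\alpha\beta\,
e^\beta\otimes e^{\alpha-\beta}v .
\]
So the component of $\kappa(s)$ in $Q\otimes V$ is $\sum e^\alpha\otimes v_\alpha$.

For (1), we may assume $\Sigma\cap V=0$, after dividing $V$ by $\Sigma\cap V$. A
nonzero $s\in\Sigma$ of least degree would satisfy $\kappa(s)=1\otimes s$, and so lie
in $V$. For (2), begin the basis with a basis of a complement of $A\cap B$ in $B$.
Then $\kappa(s)\in Q_B\otimes\Ind V$ if and only if $s$ involves only monomials from
$B$. Item (3) is the usual tensor identity, given by $u\otimes v\mapsto\Delta(u)(1\otimes v)$.

For (4), take $A=\Sigma\cap L$, which is a subalgebra. A nonzero element of
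$\Sigma/UA$ of least degree would be primitive in the coalgebra $Q$. The binomial
coefficients above are nonzero since $p>c$, so the primitive elements of $Q$ are those
of $L/A$. This contradicts the choice of $A$.
\end{proof}

\section{Constructing the Predimension}

Put $q_j=3^{c+2-j}$ for $2\leq j\leq c$, and define weights by $r_1=1$ and
$r_j=q_jr_{j-1}$. In this section we use only that $q_j\geq9$ and
$q_{j+1}\leq q_j/3$. We can therefore argue by induction on $c$, keeping the weights
$r_1,\dots,r_{c-1}$ and replacing $L$ with $L/L_c$. For $c=1$, everything is trivial.

\begin{definition}[Predimension]
For a module $V$, let $\delta_j(V)=\sum_{i\leq j}r_i\chi_i(V)$ and $\delta=\delta_c$.
For algebras $A\subseteq L$, let $\delta(L)=\delta(I_L)$ and
$\delta(L/A)=\delta(I_{L/A})=\delta(L)-\delta(A)$. The weight of a graded vector space
$X$ is $w(X)=\sum_ir_i\dim X_i$.
\end{definition}

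\begin{example}
For $c=2$, we get
$\delta(L)=\dim L_1+9\big(\dim L_2-\binom{\dim L_1}{2}\big)$. If $L=\gen{L_1}$, this
is Baudisch's predimension, except that each relation is counted nine times.
\end{example}

\begin{definition}
A module $V$ is:
\begin{itemize}
\item \emph{$j$-positive} if $\delta_i(\Sigma)\geq0$ for all submodules $\Sigma$ and
all $i\leq j$, and \emph{positive} if it is $c$-positive;
\item \emph{steep} if $V_1=0$ and $V[-1]$ is $(c-1)$-positive;
\item \emph{negative} if all its quotients have $\delta\leq0$;
\item \emph{stable} if it is nonzero and positive, and its submodules with $\delta=0$
are exactly $0$ and $V$.
\end{itemize}
An algebra $L$ is \emph{admissible} if $I_L$ is $(c-1)$-positive. The class $\K$
consists of the algebras $L$ such that $I_L$ is positive.
\end{definition}

Stable modules are negative. As induction preserves $\chi$, a module is positive
(resp. steep) as soon as an induced module is. In particular, both classes of algebras
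are closed under subalgebras.

\begin{lemma}\label{formal}
\begin{enumerate}
\item Positive modules, and steep modules, are closed under submodules and extensions.
\item A steep module is positive, and its nonzero submodules have $\delta>0$. Hence
every morphism from a negative module to a steep one is zero.
\item If $V$ is $(c-1)$-positive, then $Y\otimes V$ is steep for every module $Y$.
\item The restriction of a positive module to a subalgebra is positive.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows from additivity. If $\Sigma_1=0$ and $2\leq j\leq c$, summation by
parts gives
\[
\delta_j(\Sigma)=\sum_{i=1}^{j-2}(q_{i+1}-q_{i+2})\,\delta_i(\Sigma[-1])
+q_j\,\delta_{j-1}(\Sigma[-1]).
\]
All the coefficients are positive, and $\delta_i(\Sigma[-1])>0$ when $i$ is the least
degree of $\Sigma[-1]$. This proves (2). It follows that the shifts $V[s]$, $s\geq1$,
of a $(c-1)$-positive module are steep. Filtering $Y$ by degree, we see that
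$Y\otimes V$ is an iterated extension of such shifts, whence (3). For (4), the module
induced from the restriction is positive, by Lemma \ref{hopf}(3) together with (1)--(3).
\end{proof}

The next lemma controls redundant relations. It says that many syzygies can only occur
in the presence of a submodule of very small predimension.

\begin{lemma}\label{syzygy}
Let $L$ be admissible and $V$ be an $L$-module. Put $b_j^d=\dim\Tor_j(V)_d$.
\begin{enumerate}
\item If $V$ is steep, then $\Tor_2(V)=0$, $b_1^d\leq\sum_{e<d}b_0^e$ for all $d$, and
$w(\Tor_1V)\leq\frac12w(\Tor_0V)$.
\item We have $\delta(V)\leq w(\Tor_0V)-\frac12w(\Tor_1V)$.
\item Some submodule $\Sigma\subseteq V$ has $\delta(\Sigma)\leq-\frac34\dim\Tor_2(V)$.
\item If $\delta\geq0$ on all submodules of $V$, then $V$ is positive and
$\Tor_2(V)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $c$. Recall that, by minimality of resolutions, $\Tor_j=0$ implies
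$\Tor_{j+1}=0$.

(1) Item (4) for $c-1$, applied to $V[-1]$, gives $\Tor_2(V)=0$. The same holds for
the submodule $V'$ generated in degrees less than $d$. Now $V'$ has $b_0^e$ minimal
generators in each degree $e<d$, no others, and at least $b_1^d$ minimal relations in
degree $d$. So $\delta_{d-1}(V'[-1])\geq0$ yields
\[
r_{d-1}b_1^d\leq\sum_{e<d}r_{e-1}b_0^e .
\]
The first inequality follows. Multiplying by $q_d$, we also get
$r_db_1^d\leq\sum_{e<d}3^{e-d}r_eb_0^e$, and summing over $d$ gives the second.

(2) The kernel $\Omega$ of a minimal free cover of $V$ lies in a direct sum of modules
$I_L[d]$ with $d\geq1$, so it is steep. By (1), we have $\Tor_3(V)=0$ and
$w(\Tor_2V)\leq\frac12w(\Tor_1V)$.

(3) Take a minimal free resolution $\Phi_2\to\Phi_1\to\Phi_0\to V$, with bases indexed
by $z$, $\rho$ and $x$ respectively. Its matrices $u=(u_{z\rho})$ and
$J=(J_{\rho x})$ have entries in $I_L$, and $uJ=0$. We transpose it, giving to an
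index of degree $d$ the new degree $c+1-d$. The columns of $u$ then generate a
submodule $Y$ of a direct sum of right modules $I_L[s]$ with $s\geq1$. The antipode
identifies right and left modules, so $Y$ is steep.

After a change of basis in $\Phi_1$, we may assume that the nonzero columns of $u$
generate $Y$ minimally. Let $R$ be the set of their indices, $J_R$ the matrix formed
by the rows of $J$ indexed by $R$, and $\omega=\sum_{\rho\in R}r_{\deg\rho}$. Each
column of $J_R$ is a relation between the generators of $Y$. Hence $J_R=J_1J_2$, where
the columns of $J_1$ are minimal relations of $Y$ and have entries in $I_L$. Index
these columns by $y$, and return to the original degrees. By (1), the number of $y$ of
degree $d$ is at most the number of $\rho\in R$ of degree greater than $d$. Therefore
\[
\sum_yr_{\deg y}\leq\sum_{\rho\in R}\ \sum_{d<\deg\rho}r_d\leq\omega/8 .
\]

Let $\Sigma\subseteq V$ be generated by the images of the rows of $J_2$, so that
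$w(\Tor_0\Sigma)\leq\omega/8$. The rows of $J_1$ are relations between these
generators, with coefficients in $I_L$. They define classes in $\Tor_1(\Sigma)$, which
map to the independent classes of the rows of $J_R$ in $\Tor_1(V)$. So
$w(\Tor_1\Sigma)\geq\omega$, and (2) gives $\delta(\Sigma)\leq-3\omega/8$.

Finally, the rows of $J_R$ minimally generate a submodule of $\Omega$. Its module of
relations is the image of $\Phi_2$, since the columns of $u$ outside $R$ are zero. By
(1), we get $\dim\Tor_2(V)\leq w(\Tor_2V)\leq\omega/2$.

(4) By (3), all submodules of $V$ have $\Tor_2=0$. Given a submodule $\Sigma$ and
$j\leq c$, let $\Sigma'$ be generated by its elements of degree at most $j$. Then
$\chi_i(\Sigma')\leq0$ for $i>j$, so
$\delta_j(\Sigma)=\delta_j(\Sigma')\geq\delta(\Sigma')\geq0$.
\end{proof}

We now use the coproduct to show that minimal submodules descend.

\begin{lemma}\label{descent}
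Let $L$ be admissible, $A\subseteq L$, and $V$ be an $A$-module.
\begin{enumerate}
\item Every submodule $\Sigma$ of $\Ind_A^LV$ with $\delta(\Sigma)$ minimal is equal to
$\Ind(\Sigma\cap V)$. Hence $V$ is positive, negative or stable if and only if
$\Ind V$ is.
\item If $V$ is positive and $B\subseteq L$, then $\Ind V/U(B)V$ is a steep $B$-module.
\item Let $UA\subseteq\Sigma\subseteq I_L$ be a left ideal such that $\Sigma/UA$ is
negative and $I_L/\Sigma$ is positive. Then $\Sigma=UA'$ for a subalgebra
$A'\supseteq A$. This applies if $\delta(\Sigma)$ is minimal among the left ideals
between $UA$ and $I_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By minimality, $\Sigma$ is negative, and $\Ind V/\Sigma$ is positive by Lemma
\ref{syzygy}(4). The map $\Sigma\to Q\otimes(\Ind V/\Sigma)$ induced by $\kappa$ is
killed by the augmentation of $Q$. It therefore takes values in the steep module
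$I_{L/A}\otimes(\Ind V/\Sigma)$, and is zero. We conclude by Lemma \ref{hopf}(1). In
particular, $\delta$ has the same minimum on the submodules of $V$ and of $\Ind V$,
and the last assertion follows.

(2) Combine Lemma \ref{hopf}(2) with Lemma \ref{formal}(3) and (4).

(3) The coproduct induces a morphism from the negative module $\Sigma/UA$ to the steep
module $I_L/\Sigma\otimes I_L/\Sigma$. It is zero, so Lemma \ref{hopf}(4) applies. The
last sentence follows from Lemma \ref{syzygy}(4).
\end{proof}

\begin{definition}[Strongness]
A subalgebra $A$ of $L$ is \emph{strong}, written $A\leq L$, if $I_{L/A}$ is positive.
\end{definition}

We recover the usual properties of a Hrushovski class.

\begin{prop}\label{strong}
Let $A,B,C,L\in\K$.
\begin{enumerate}
\item If $A\subseteq L$, then $A\leq L$ if and only if $\delta(A'/A)\geq0$ whenever
$A\subseteq A'\subseteq L$. In that case, the submodules of $I_{L/A}$ with $\delta=0$
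are the $UA'/UA$ with $\delta(A'/A)=0$.
\item The relation $\leq$ is transitive. If $A\leq L$ and $B\subseteq L$, then
$A\cap B\leq B$.
\item If $B,C\subseteq L$ and $A=B\cap C\leq B$, then
$\delta(\gen{B,C}/C)\leq\delta(B/A)$, with equality if and only if $\gen{B,C}=B*_AC$.
\item If $A\leq B$ and $A\subseteq C$, then $P=B*_AC$ is in $\K$ and $C\leq P$. The
algebras $C\subseteq N\subseteq P$ with $\delta(N/C)=0$ are the $B'*_AC$ with
$A\subseteq B'\subseteq B$ and $\delta(B'/A)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Item (1) follows from Lemmas \ref{descent}(3) and \ref{syzygy}(4). If
$A\leq B\leq L$, then $I_{L/A}$ is an extension of $I_{L/B}$ by $\Ind I_{B/A}$, and so
is positive. The second part of (2) holds because $I_{B/A\cap B}$ embeds in the
restriction of $I_{L/A}$.

For (3), the positive module $\Ind I_{B/A}$ maps onto $I_{\gen{B,C}/C}$, which gives
the inequality. If equality holds, the kernel has $\delta=0$, so it is induced from
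its intersection with $I_{B/A}$. This intersection is zero, and Lemma \ref{criterion}
applies.

For (4), the algebra $P$ is admissible by induction on $c$. By Lemma \ref{descent}(1),
both $I_{P/C}=\Ind I_{B/A}$ and $\Ind I_C$ are positive, and hence so is $I_P$. The
submodules of $I_{P/C}$ with $\delta=0$ are induced from $I_{B/A}$, and we conclude by
(1).
\end{proof}

\section{Collapsing}

In this section all algebras belong to $\K$.

\subsection{Systems and their solutions}

\begin{definition}
An extension $F\subseteq E$ is \emph{primitive} if $I_{E/F}$ is stable. We then call
$E$ a \emph{system} over $F$. If $F\subseteq L$, its \emph{base change} is the system
$E_L=L*_FE$ over $L$. A \emph{solution} of $E$ in $L$ is a morphism $\varphi:E\to L$
fixing $F$ such that the module $U(L)\otimes_{U(E)}I_{E/F}$, formed along $\varphi$,
is stable and has the same $\chi$ as $I_{E/F}$.
\end{definition}

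One should think of this condition as the nonsingularity of a Jacobian matrix. By
Lemma \ref{descent}(1), it does not depend on the algebra $L$ containing $\varphi(E)$,
and every embedding of $E$ over $F$ is a solution. If $F\subseteq F'\subseteq L$, then
$E$ and $E_{F'}$ have the same solutions in $L$. By Proposition \ref{strong}(1), a
strong extension is primitive exactly when it is a minimal proper extension with
relative predimension $0$. So every strong extension with relative predimension $0$ is
a tower of primitive ones.

\begin{lemma}\label{three}
Let $\varphi$ be a solution of $E$ in $L$, let $F\subseteq N\subseteq L$, and put
$N'=\gen{N,\varphi(E)}$. Then $N'=N$, or $\delta(N')<\delta(N)$, or $\varphi$ induces
an isomorphism $E_N\to N'$. In particular, the last case holds if $N\leq L$ and
$\varphi(E)\not\subseteq N$.
\end{lemma}

\begin{proof}
The module $I_{N'/N}$ is a quotient of the stable module $U(N')\otimes_{U(E)}I_{E/F}$.
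If it is a nonzero proper quotient, it has $\delta<0$. If it is the whole module, then
$N'$ is a quotient of $E_N$ with the same $\chi$.
\end{proof}

A system need not descend to a smallest base, because its unknowns can be translated.
This ambiguity disappears once a solution is chosen. Note that a solution in $L$ is a
retraction of $E_L$ onto $L$.

\begin{definition}
Let $E$ be a system over $L$, and $\varphi:E\to L$ be a solution. A \emph{form} of
$(E,\varphi)$ is a subalgebra $E'\subseteq E$ which contains $G=\varphi(E')$ and
satisfies $E=L*_GE'$. Then $E'$ is a system over $G$, which we call its base.
\end{definition}

\begin{lemma}\label{support}
The pair $(E,\varphi)$ has a smallest form, which is unchanged by base change to an
algebra containing $L$.
\end{lemma}

\begin{proof}
Let $K=\ker\varphi$. As $E=L\ltimes K$, the PBW theorem identifies $S=I_{E/L}$ with
$I_K$. A subalgebra $E'$ containing $G=\varphi(E')$ is of the shape $G\ltimes K'$, and
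$I_{E'/G}\subseteq S$ is identified with $I_{K'}$. By Lemma \ref{criterion}, $E'$ is a
form if and only if $S=\Ind_{E'}^EI_{K'}$.

Let $E_i=G_i\ltimes K_i$, for $i=1,2$, be two forms. Put $S_i=I_{K_i}$ and
$E_0=E_1\cap E_2$. The $E_1$-module $S_1$ is stable, while $S/U(E_1)S_2$ is steep by
Lemma \ref{descent}(2). Hence $S_1$ is contained in
$U(E_1)S_2=\Ind_{E_0}^{E_1}S_2$. This module is positive and $\delta(S_1)=0$, so
$S_1=\Ind_{E_0}^{E_1}(S_1\cap S_2)$. As $S_1\cap S_2=I_{K_1\cap K_2}$, we conclude that
$E_0$ is a form.

After a base change, $E$ itself is a form. A subalgebra of $E$ is a form before the
base change if and only if it is one afterwards, because induction is exact and
faithful.
\end{proof}

\begin{definition}
Let $E$ be a system over $F$. The \emph{support} $G(\varphi)\subseteq L$ of a solution
$\varphi$ in $L$ is the base of the smallest form of $(E_L,\varphi)$. The \emph{size}
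$\|E\|$ is the dimension of the smallest form attached to the solution
$\mathrm{id}:E\to E$.
\end{definition}

By Lemma \ref{support}, the size is invariant under base change.

\begin{lemma}\label{small}
For any solution $\varphi$ of $E$ in $L$, the smallest form of $(E_L,\varphi)$ has
dimension at most $\|E\|$.
\end{lemma}

\begin{proof}
We may assume $F=L$. Write $E*_LE=E*_GE'$, where $E'$ is the smallest form attached to
$\mathrm{id}$. Pushing out along $\varphi:E\to L$ on the first factor gives
$E=L*_{\varphi(G)}E''$, where $E''=\varphi(G)*_GE'$. The algebra $E''$ is a quotient
of $E'$, and it contains $\varphi(G)$ as a retract, since $G$ is a retract of $E'$. By
Fact \ref{amalgam} it embeds in $E$, and it is a form of $(E,\varphi)$.
\end{proof}

\subsection{Bounding the number of solutions}

The following lemma takes the place of the bounds for difference sequences of
\cite{B09}.

\begin{lemma}\label{collision}
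For each $n\geq1$ there is an integer $\mu(n)\geq1$ with the following property. Let
$E$ be a system over $F\subseteq P$, with $\dim E\leq n$ and with more than $\mu(n)$
solutions in $P$. Let $f_1,\dots,f_s:P\to\tilde P$ be embeddings, with $s\leq4$, such
that for some choice of signs the map
$\sum_i\pm H_2(f_i):H_2(P)\to H_2(\tilde P)$ has rank at most $r_cn$. Then there are a
solution $\varphi$ and $i<l$ with $f_i(G(\varphi))=f_l(G(\varphi))$.
\end{lemma}

\begin{proof}
Put $m=10r_cn$. Start with $N=\gen{f_1(F),\dots,f_s(F)}$, so that
$\delta(N)\leq4r_cn$ by Lemma \ref{syzygy}(2). If adjoining at most $4m$ images
$f_i\varphi(E)$, for solutions $\varphi$ in $P$, lowers $\delta(N)$, adjoin them and
repeat. This stops after at most $4r_cn$ rounds, with an algebra $N_0$ whose size is
bounded in terms of $n$.

Choose solutions $\varphi_1,\dots,\varphi_m$ successively so that no
$f_i\varphi_t(E)$ is contained in $N_{t-1}$, where $N_t$ is generated by $N_{t-1}$ and
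$f_1\varphi_t(E),\dots,f_s\varphi_t(E)$. The number of solutions to be avoided is
bounded in terms of $n$, and we let $\mu(n)$ be such a bound. Adjoin these $sm$ images
to $N_0$ one at a time. By Lemma \ref{three} and the choice of $N_0$, each of them
either is already present or is adjoined freely.

Suppose that some $f_l\varphi_t(E)$ is already present. It first became contained in
our algebra when some $f_i\varphi_t(E)$, with $i<l$, was adjoined, say on passing from
$N''$ to $N'$. Then $N'$ is primitive over $N''$. By Lemma \ref{three}, each of
$f_i\varphi_t$ and $f_l\varphi_t$ identifies the base change of its system to $N''$
with $N'$. Both solutions thereby become the inclusion $N'\to\tilde P$, so they have
the same support, as required.

Suppose now that all the images are adjoined freely. Then
$D=\gen{\varphi_1(E),\dots,\varphi_m(E)}$ is the free amalgam of $m$ copies of $E$
over $F$, and the $f_i$ identify $H_2(N_m,N_0)$ with the direct sum of $s$ copies of
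$H_2(D,F)$. A stable module is not free, so $\dim H_2(D,F)\geq m$. The sequence
$H_2(D)\to H_2(D,F)\to H_1(F)$ is exact, so the map
$\sum_i\pm H_2(f_i):H_2(D)\to H_2(N_m)$ has rank at least $m-n$. Its composite with
$H_2(N_m)\to H_2(\tilde P)$ has rank at most $r_cn$. The kernel of the latter map thus
has dimension at least $8r_cn$, and it is a quotient of $\Tor_2(I_{\tilde P/N_m})$. By
Lemma \ref{syzygy}(3), some submodule of $I_{\tilde P/N_m}$ has $\delta\leq-6r_cn$.
Since $\delta(N_m)=\delta(N_0)\leq4r_cn$, its preimage in $I_{\tilde P}$ has
$\delta<0$. This contradicts $\tilde P\in\K$.
\end{proof}

\begin{definition}[Class $\Km$]
A system $E$ over a subalgebra of $P$ is \emph{crowded} in $P$ if it has more than
$\mu(\|E\|)$ solutions in $P$. The class $\Km$ consists of the algebras of $\K$ in
which no system is crowded.
\end{definition}

This class contains $0$ and is closed under subalgebras. By Lemma \ref{small}, a
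crowded system can be replaced, without changing its size or its solutions in $P$, by
one with $\dim E\leq\|E\|$.

\begin{cor}\label{locate}
Let $E$ be crowded in $P$.
\begin{enumerate}
\item If $P=B*_AC$ with $A\leq B$ and $A\leq C$, then some solution has its support in
$B$ or in $C$.
\item If $C\leq P$ and $\dim H_2(P,C)\leq r_c\|E\|$, then some solution has its
support in $C$.
\item If $C\leq P$, $C\in\Km$ and some solution has its support in $C$, then $E_P$ is
the base change of a system over $C$. Moreover, every system over $C$ which is crowded
in $P$ embeds in $P$ over $C$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Let $\tilde P$ be the free amalgam over $A$ of two copies $B_1,B_2$ of $B$ and two
copies $C_1,C_2$ of $C$. It is in $\K$. Let $f_{ij}$ be the embedding of $P$ onto
$\gen{B_i,C_j}$. Present $P$ by extending a presentation of $A$ to presentations of
$B$ and of $C$. By Hopf's formula, each class in $H_2(P)$ is represented by the sum of
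a relation of $B$ and a relation of $C$. Hence $f_{11}-f_{12}-f_{21}+f_{22}$ vanishes
on $H_2(P)$, and Lemma \ref{collision} applies. The images of two distinct $f_{ij}$
intersect in some $B_i$, in some $C_j$ or in $A$, which gives the result.

(2) Use the two embeddings of $P$ in $P*_CP$. They agree on the image of $H_2(C)$,
which has codimension at most $\dim H_2(P,C)$, and their images intersect in $C$.

(3) For the first assertion, base change the smallest form to $C$. A system over $C$
which is crowded in $P$ is not crowded in $C$, so it has a solution in $P$ whose image
is not contained in $C$. This solution is an embedding by Lemma \ref{three}.
\end{proof}

In particular, we have the following way to stay in the class.

\begin{cor}\label{stay}
Let $C\in\Km$ and $C\leq P$. If $\dim H_2(P,C)\leq1$ and $P$ contains no primitive
extension of $C$, then $P\in\Km$. This applies to $P=C*\gen x$, for a new generator
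$x$ of any degree.
\end{cor}

We can now amalgamate.

\begin{prop}\label{amalgamation}
Let $A\leq B$ and $A\leq C$ be in $\Km$. If $P=B*_AC$ is not in $\Km$, then some
primitive extension of $A$ embeds over $A$ in both $B$ and $C$. Hence $\Km$ has the
amalgamation property for strong embeddings.
\end{prop}

\begin{proof}
Let $\mathcal S$ be the set of primitive extensions of $A$ which are contained in $B$
or in $C$ and are crowded in $P$. By Proposition \ref{strong}(4), the primitive
extensions of $C$ inside $P$ are base changes of primitive extensions of $A$ inside
$B$, and symmetrically. So $\mathcal S$ is nonempty, by Corollary \ref{locate}(1) and
(3).

For $E\in\mathcal S$, let $E(N)$ be its set of solutions in $N$. Choose
$B'\in\mathcal S$ with $|B'(A)|$ maximal. By symmetry, we may assume $B'\subseteq B$.
The base change of $B'$ to $B$ is crowded in $P$, so it embeds in $P$ over $B$. It is
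therefore isomorphic over $B$ to the base change of some $C'\in\mathcal S$ with
$C'\subseteq C$. As the inclusion of $B'$ in $B$ is a solution, we obtain
\[
|C'(B)|=|B'(B)|>|B'(A)|\geq|C'(A)| .
\]
So $C'$ has a solution in $B$ whose image is not contained in $A$. By Lemma
\ref{three}, this is an embedding of $C'$ in $B$ over $A$.

The two copies of $C'$ are strong in $B$ and in $C$, since $\delta(C'/A)=0$.
Amalgamation follows by induction on $\dim B-\dim A$.
\end{proof}

To axiomatize the limit, we need to know that leaving $\Km$ is witnessed by a
subalgebra of bounded size.

\begin{prop}\label{uniform}
Let $B$ be a system over $A$. If $A\subseteq C\in\Km$ and $B*_AC\notin\Km$, then
$B*_AC_0\notin\Km$ for some $A\subseteq C_0\subseteq C$ whose dimension is bounded in
terms of $A$ and $B$ only.
\end{prop}

\begin{proof}
Let $E$ be a system over $F$ which is crowded in $P=B*_AC$, with
$\dim E\leq n=\|E\|$. Either $r_cn<\dim H_2(P,C)=\dim H_2(B,A)$, or Corollary
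\ref{locate} shows that $E_P$ is the base change of a primitive extension of $C$
inside $P$. This extension can only be $P$, and then $n=\|B\|$. In both cases, $n$ is
bounded.

Let $D\subseteq P$ be generated by $B$ and the images of $\mu(n)+1$ solutions of $E$.
Its dimension is bounded. Put $C_0=D\cap C$ and $D_0=B*_AC_0\subseteq D$. With
$U=U(P)$, consider the natural map
\[
UD/UC_0=\Ind_D^PI_{D/C_0}\longrightarrow I_{P/C}.
\]
It restricts to an isomorphism on $UD_0/UC_0$, so its kernel is isomorphic to
$\Ind_D^PI_{D/D_0}$. On the other hand, $I_{D/C_0}$ embeds in $I_{P/C}$, so by Lemma
\ref{hopf}(3) this kernel embeds in the steep module $I_{P/D}\otimes I_{P/C}$. Hence
$I_{D/D_0}$ is steep. In particular $D_0\leq D$, and $D$ contains no primitive
extension of $D_0$.

We obtain $D$ from $D_0$ by adjoining $F$ and then some solutions. So
$\delta(D/D_0)\leq r_cn$, by Lemmas \ref{syzygy}(2) and \ref{three}. Lemma
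\ref{syzygy}(1) now gives $\dim H_2(D,D_0)\leq\delta(D/D_0)\leq r_cn$. As $E$ is
crowded in $D$, Corollary \ref{locate}(2) and (3) show that $D_0\notin\Km$.
\end{proof}

\section{A CM-trivial Group of Class $c$}

\subsection{The limit}

We now allow infinite algebras, in the language of Lie rings with the projections onto
the homogeneous components. The algebras $N$ whose finite subalgebras are all in $\Km$
form a universal class. A finite $A\subseteq N$ is strong in $N$ if it is strong in
every finite subalgebra containing it.

Given a finite $X\subseteq N$, a finite subalgebra containing $X$ with minimal
$\delta$ is strong. By Proposition \ref{strong}(2), there is a smallest strong
subalgebra $\cl(X)$ containing $X$. Being finite and canonical, it is algebraic over
$X$. We put $d(X)=\delta(\cl(X))$, which is the minimum just considered, and
$d(X/Y)=d(X\cup Y)-d(Y)$. Let $A\leq N$ be finite. We make two observations.
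\begin{itemize}
\item If $d(X/A)=0$, then $X\subseteq\acl(A)$. Indeed, $\cl(A\cup X)$ is a tower of
primitive extensions of $A$, and each system has finitely many solutions in $N$.
\item If $x\in N_i$, then $d(x/A)\leq r_i$, with equality if and only if $\gen{A,x}$
is the free product $A*\gen x$ and is strong. This follows from Lemma \ref{syzygy}(2).
\end{itemize}

We call $N$ \emph{rich} if, whenever $A\leq N$ is finite and $A\leq B\in\Km$, there is
a strong embedding of $B$ in $N$ over $A$. By Proposition \ref{amalgamation}, there is
a countable rich algebra $M$. Isomorphisms between finite strong subalgebras of two
rich algebras form a back-and-forth system. By Corollary \ref{stay}, $M$ contains the
free algebras on generators of degree $1$, so it has class exactly $c$.

\begin{lemma}\label{generated}
The algebra $M$ is generated by $M_1$.
\end{lemma}

\begin{proof}
Let $0\neq z\in M_i$ with $i\geq2$, and let $L$ be the free algebra on $n$ generators
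of degree $1$. The subalgebras of $L$ generated by at most $r_i$ elements of degree
less than $i$ have bounded size, and there are $p^{O(n^{i-1})}$ of them. As
$\dim L_i$ grows like $n^i/i$, for large $n$ some $z_0\in L_i$ lies in none of them.

By the Shirshov--Witt theorem, every subalgebra $L'$ of $L$ is free, so $\delta(L')$
is the total weight of its generators. Hence $\delta(L')>r_i$ whenever
$L'\supsetneq\gen{z_0}$. Thus $\gen{z_0}\leq L$, and $L$ contains no primitive
extension of $\gen{z_0}$. Also $\dim H_2(L,\gen{z_0})\leq1$, because $H_2(L)=0$.
Identify $z_0$ with $z$. By Proposition \ref{strong}(4) and Corollary \ref{stay}, the
amalgam $L*_{\gen z}\cl(z)$ is in $\Km$. It embeds in $M$ over $\cl(z)$, so
$z\in\gen{M_1}$.
\end{proof}

\begin{lemma}\label{saturated}
Every $\omega$-saturated $N\equiv M$ is rich. Consequently $M$ is $\omega$-saturated,
and the type of a finite strong subalgebra is determined by its isomorphism type.
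\end{lemma}

\begin{proof}
Let $A\leq N$ be finite and $A\leq B\in\Km$. Suppose first that $B=A*\gen x$ with $x$
of degree $1$. By saturation, some element of $N_1$ is not algebraic over $A$. It has
$d=1$ over $A$, and gives the required embedding.

Suppose next that $B$ is primitive over $A$. Any copy of $A$ in $M$, strong or not,
lies in a finite $C\subseteq M$ with $B*_AC\notin\Km$. Otherwise, richness applied
over larger and larger strong subalgebras would give infinitely many solutions of $B$.
By Proposition \ref{uniform}, we can bound the dimension of $C$. So this is a
first-order property of $M$, and it holds in $N$. Enlarging $C$, we may assume
$A\leq C\leq N$. By Proposition \ref{amalgamation}, $B$ embeds in $C$ over $A$, and
the embedding is strong as $\delta(B/A)=0$.

In general, embed $B$ strongly in $M$, and choose $x_1,\dots,x_n\in M_1$ with
$B\subseteq\gen{x_1,\dots,x_n}$. Let $A_j=\cl(A,x_1,\dots,x_j)$, computed in $M$. Each
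$A_j$ is either $A_{j-1}*\gen{x_j}$ or a tower of primitive extensions of $A_{j-1}$.
So $A_n$ embeds strongly in $N$ over $A$, and $B\leq A_n$. The last assertions follow
by back-and-forth.
\end{proof}

\begin{theorem}\label{rank}
The set $M_1$ is strongly minimal, and $M$ is in its definable closure. Morley rank is
given by $d$. The additive group $M_i$ is connected of Morley rank $r_i$.
\end{theorem}

\begin{proof}
Let $A\leq M$ be finite. By Corollary \ref{stay} and Lemma \ref{saturated}, there is
exactly one type in $M_i$ with $d=r_i$ over $A$. For $i=1$, all other types are
algebraic, and this one is not, since $A*\gen{x_1}*\dots*\gen{x_n}$ embeds strongly
for all $n$. So $M_1$ is strongly minimal, and $d$ is its dimension function. By Lemma
\ref{generated}, every tuple is in the definable closure of a tuple from $M_1$. As $d$
and Morley rank are both additive, they agree everywhere. The last assertion follows.
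\end{proof}

\begin{remark}\label{independence}
Let $B$ and $C$ be finite strong subalgebras which are independent over $A=B\cap C$.
Then $\delta(B/A)=d(B/C)\leq\delta(\gen{B,C}/C)$. By Proposition \ref{strong}(3),
equality holds. So $\gen{B,C}$ is the free amalgam $B*_AC$, and it is strong.
\end{remark}

\subsection{CM-triviality}

\begin{definition}
A stable theory is \emph{CM-trivial} if, for every tuple $a$ and all $A\subseteq B$
with $\aclq(aA)\cap\aclq(B)=\aclq(A)$, the canonical base $\Cb(\stp(a/A))$ is
algebraic over $\Cb(\stp(a/B))$.
\end{definition}

It is enough to check this when $A\prec B$ are models and $a$ is a real tuple
\cite[Corollary 2.5]{P95}. The algebraic content of the proof is the following lemma.
It is where the derivations of our algebras come into play.

\begin{lemma}\label{cm-algebra}
Let $W=B*_YY'$ be a finite algebra in $\K$ with $Y\leq B$, and let $a$ be a tuple in
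$Y'$. Let $X\subseteq W$ contain $a$, and put $A=X\cap B$. Assume that $A\leq X$ and
that $I_{X/\gen{A,a}}$ is negative. Then the free amalgam $Z=B*_AX$ can be written as
$B*_YE$, for a subalgebra $E$ of $Z$ containing $Y$ and $a$.
\end{lemma}

\begin{proof}
Let $V=I_{B/Y}$, and let $\partial:W\to I_{W/Y'}=\Ind_B^WV$ be the canonical
derivation. It vanishes on $Y'$ and maps $B$ into $V$. By Lemma \ref{descent}(2), the
$X$-module $\Ind_B^WV/U(X)V$ is steep. The derivation from $X$ to this module induced
by $\partial$ vanishes on $\gen{A,a}$, so it is zero. Hence $\partial$ maps $X$ into
$U(X)V\cong\Ind_A^XV$.

The restrictions of $\partial$ to $X$ and to $B$ can therefore both be viewed as
derivations with values in $\Ind_B^ZV$, and they agree on $A$. They define a
derivation of $Z$, that is, a morphism $I_Z\to\Ind_B^ZV$. Let $\Sigma$ be its kernel,
and put $U=U(Z)$. Our morphism induces an isomorphism from $UB/UY$ onto $\Ind_B^ZV$.
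So $I_Z/\Sigma$ is positive, and $\Sigma/UY\cong I_{Z/B}$.

Moreover $a$ lies in $\Sigma$, and $\Sigma/U\gen{Y,a}\cong I_{Z/\gen{B,a}}$ is a
quotient of the negative module $\Ind_X^ZI_{X/\gen{A,a}}$. Since $Z\in\K$, Lemma
\ref{descent}(3) gives $\Sigma=UE$ for some $E\supseteq\gen{Y,a}$. Then
$\Ind_E^ZI_{E/Y}\cong I_{Z/B}$, and we conclude by Lemma \ref{criterion}.
\end{proof}

\begin{theorem}\label{cm}
The theory of $M$ is CM-trivial.
\end{theorem}

\begin{proof}
Let $\mathfrak A\prec\mathfrak B$ be models, and $a$ be a finite tuple of homogeneous
elements with $\acl(a\mathfrak A)\cap\mathfrak B=\mathfrak A$. Extending $\mathfrak B$
independently from $a$, we may assume that it is $\aleph_1$-saturated. It suffices to
show that $\Cb(a/\mathfrak A)\subseteq\aclq(Y)$ whenever $Y\subseteq\mathfrak B$ is
finite and $\tp(a/\mathfrak B)$ does not fork over $Y$. Indeed, two such sets can be
chosen independent over $\Cb(a/\mathfrak B)$.

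Let $Y'=\cl(aY)$. Replacing $Y$ with $Y'\cap\mathfrak B$, which is algebraic over it,
we may assume that $Y=Y'\cap\mathfrak B$, so that $Y$ is strong. In the same way,
choose a finite strong $A\subseteq\mathfrak A$ over which $\tp(a/\mathfrak A)$ does
not fork, and such that $X=\cl(aA)$ meets $\mathfrak A$ in $A$. By hypothesis,
$X\cap\mathfrak B=A$.

Put $B=\cl(A\cup Y)$. By Remark \ref{independence}, the algebra $W=\gen{B,Y'}$ is
$B*_YY'$ and is strong, so it contains $X$. As $\delta(X)=d(aA)$, Lemma
\ref{descent}(3) shows that $I_X$ has minimal $\delta$ among its submodules containing
$U(X)\gen{A,a}$. In other words, $I_{X/\gen{A,a}}$ is negative, and Lemma
\ref{cm-algebra} applies.

Let $(a',X')$ realize the nonforking extension of $\tp(a,X/\mathfrak A)$ to
$\mathfrak B$. Then $X'\cap B=A$, and $X'$ is independent from $B$ over $A$. By Remark
\ref{independence} and Lemma \ref{cm-algebra}, we have
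$\gen{B,X'}=B*_AX'=B*_YE$ for some $E$ containing $a'$. Therefore
\[
d(a'/Y)\leq\delta(E/Y)=\delta(X/A)=d(a/A),
\]
and the right-hand side is the Morley rank of $\tp(a'/\mathfrak B)$. So this type does
not fork over $Y$, and $\Cb(a/\mathfrak A)=\Cb(a'/\mathfrak B)$ is contained in
$\aclq(Y)$.
\end{proof}

\subsection{The group}

Two known results allow us to pass to a pure group.

\begin{fact}[Lazard, see {\cite[Chapter 10]{Kh}}]\label{lazard}
For $p>c$, the Baker--Campbell--Hausdorff formula turns a Lie algebra over
$\mathbb F_p$ of class $c$ into a group of exponent $p$ and class $c$, with the same
lower central series. The sum and the bracket are given by group words.
\end{fact}

\begin{fact}[N\"ubling \cite{N}]\label{nubling}
Reducts of CM-trivial stable theories of finite Lascar rank are CM-trivial.
\end{fact}

We can now prove:

\begin{theorem}\label{main}
For every $c\geq2$ and every prime $p>c$, there is a connected group of exponent $p$
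and nilpotency class exactly $c$ whose theory, in the language of groups, is
uncountably categorical and CM-trivial. It is not one-based, and it interprets no
infinite field.
\end{theorem}

\begin{proof}
Let $\Gamma$ be the group attached to $M$ by Fact \ref{lazard}. It is a reduct of $M$,
so it has finite Morley rank, and it is CM-trivial by Theorem \ref{cm} and Fact
\ref{nubling}. It is connected because $M$ has Morley degree $1$.

By Lemma \ref{generated}, the terms of its lower central series are
$\gamma_i=\bigoplus_{j\geq i}M_j$. By saturation, each element of $\gamma_i$ is a sum
of boundedly many brackets of length $i$, so $\gamma_i$ is definable in $\Gamma$. The
quotient $\Gamma/\gamma_2$ is strongly minimal, and each $\gamma_i/\gamma_{i+1}$ is
the image of one of its powers under a definable map. Hence the theory of $\Gamma$ has
no Vaughtian pair, and is uncountably categorical.

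Being connected and not abelian, $\Gamma$ is not one-based \cite{HP}. Being
CM-trivial, it interprets no infinite field \cite{P95}.
\end{proof}

As $\Gamma$ contains the free groups of finite rank of class $c$ and exponent $p$, the
derived lengths of these groups are unbounded as well.

\section{A Cover without the CBP}

Recall that a theory of finite Morley rank has the CBP if, for all tuples $a$ and $b$,
the type of $\Cb(\stp(a/b))$ over $a$ is almost internal to the family of strongly
minimal sets. As in \cite{HPP} and \cite{BJ}, a counterexample will come from
derivations. The following lemma is the analogue for $M$ of the extension theorem of
\cite[Section 3]{BJ}. Here it follows from a rank computation.

\begin{lemma}\label{derivations}
If $A\leq M$ is finite, every derivation $A\to M$ extends to a derivation of $M$.
\end{lemma}

\begin{proof}
It suffices to extend the derivation to any finite $B$ with $A\leq B\leq M$. For this,
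we show that $\operatorname{Ext}^1(V,M)=0$, where $V=I_{B/A}$ and $B$ acts on $M$ by
the bracket. By Lemma \ref{syzygy}(4), there is a free resolution
$0\to\Phi_1\to\Phi_0\to V\to0$. By Theorem \ref{rank}, each $\Hom(\Phi_j,M)$ is a
connected definable group of rank $w(\Tor_jV)$.

Let $f\in\Hom(V,M)$ and $B'=\gen{B,f(V)}$. Since $bx\equiv[b,x]$ modulo $U(B')B$ for
$b\in B$ and $x\in B'$, the map $f$ induces a surjection from $\Ind_B^{B'}V$ onto
$I_{B'/B}$. So $d(f/B)\leq\delta(B'/B)\leq\delta(V)$. The kernel of
$\Hom(\Phi_0,M)\to\Hom(\Phi_1,M)$ thus has rank at most $w(\Tor_0V)-w(\Tor_1V)$, and
this map is surjective.
\end{proof}

Let $\Lambda=M\times M$, equipped with the bracket
$[(x,u),(y,v)]=([x,y],[x,v]+[u,y])$. We use a criterion of Loesch and Palac\'in, which
builds on an observation of Kowalski and Pillay \cite{KP}.

\begin{fact}[{\cite[Section 3]{LP}}]\label{lp}
Let $\mathfrak g$ be a Lie ring such that $\mathfrak g\times\mathfrak g$, with the
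above bracket, is connected of finite Morley rank. If the theory of this Lie ring has
the CBP, then its quotient by its center is almost internal to a definable subgroup of
$0\times\mathfrak g$.
\end{fact}

\begin{theorem}\label{cbp}
For every $c\geq2$ and every prime $p>c$, there is a connected CM-trivial group of
finite Morley rank, exponent $p$ and class exactly $c$, whose theory in the language
of groups does not have the CBP.
\end{theorem}

\begin{proof}
The Lie ring $\Lambda$ is definable in $M$. So it is $\omega$-saturated, connected and
of finite Morley rank, and it is CM-trivial by Fact \ref{nubling}. It has class $c$,
and it is interdefinable with the group given by Fact \ref{lazard}.

Suppose that it has the CBP. By Fact \ref{lp} and saturation, there is a finite
$A\leq M$ such that $\Lambda/Z(\Lambda)$ is algebraic over $A\times M$. Choose
$x\in M_1$ with $A*\gen x\leq M$. For any $y\in M_1$, Lemma \ref{derivations} gives a
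derivation $\partial$ of $M$ which vanishes on $A$ and sends $x$ to $y$. The map
$(u,v)\mapsto(u,v+\partial u)$ is an automorphism of $\Lambda$. It fixes $A\times M$
pointwise and sends $(x,0)$ to $(x,y)$.

Two linearly independent elements of $M_1$ never commute, as they would generate an
algebra with $\delta_2=2-r_2<0$. So the elements $(x,y)$, for $y\in M_1$, are distinct
modulo $Z(\Lambda)$. The class of $(x,0)$ therefore has infinitely many conjugates
over $A\times M$, a contradiction.
\end{proof}

\begin{remark}
The strict decrease of the ratios $q_j$ is what makes steep modules strictly positive,
and it is used in both the collapse and the proof of CM-triviality. It would be
interesting to know which sequences $(r_1,\dots,r_c)$ occur as the ranks of the lower
central factors of a connected CM-trivial group.
\end{remark}

\end{document}
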